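# A short proof of the degree-nine theorem for linkage with the two-body integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gronchi, Baù and Marò proved that an overdetermined polynomial system for linking two short arcs of optical observations is generically consistent, and that it reduces to two univariate polynomials whose greatest common divisor has degree 9. We give a short proof. One vector identity yields two linear relations between the equations, and the common factor then follows from the multiplicativity of the resultant. The genericity hypotheses are three explicit inequalities. We also prove by hand that the nine solutions are generically distinct.

## 1. Introduction

### Previous results

A very short arc of optical observations gives the direction and angular velocity of a celestial body, but not its range or range rate. The *linkage problem* is to recover these quantities from two such arcs. Using the first integrals of Kepler's problem, Gronchi, Dimare and Milani [5] reduced it to a polynomial equation of degree 48. Gronchi, Farnocchia and Dimare [6] lowered the degree to 20. Gronchi, Baù and Marò then introduced the overdetermined system (2) below and proved the following.

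> **[1, Theorem 1].** Generically, the system is consistent and can be reduced to a system of two univariate polynomials whose greatest common divisor has degree 9.

The proof in [1] counts points on a conic. It uses four lemmas, which among other things locate the point where the angular momentum vanishes and show that this point is generically not a solution. The conic is intersected with two quintics, one special point is removed from each set of ten intersections, and the two remaining sets are shown to agree. Five groups of non-degeneracy conditions are used.

This is the only proof I know of in the literature. The survey [3] presents the same argument, and Grassi and Gronchi [4] adapt it to a related system with 18 solutions. Gronchi, Baù and Milani [2] use the theorem as an input to a Gröbner basis construction. They also show that the nine roots are generically distinct [2, Lemma 2], by computing the rank of a Jacobian matrix with Maple.

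### What is new

The theorem is due to [1]. So are the projections $p_1,p_2$ used below, the two extraneous roots of the resultants, and the observation that $\xi$ is parallel to the angular momentum on the conic. The contributions of this note are as follows.

1. **A direct proof (Section 3).** Identity (4), whose special case $c=0$ occurs in the proof of [1, Lemma 2], gives a relation $a_1p_1+a_2p_2=0$ on the conic, with $a_1,a_2$ of degree one. Taking resultants produces the greatest common divisor, multiplicities included. No intersection points are counted, and no special point has to be excluded. The only tools are vector algebra and the product formula for the resultant.

2. **Explicit hypotheses.** The conclusion holds for all data satisfying three inequalities. One of them is the exact condition for the degree not to drop.

3. **Distinctness without computer algebra (Section 4).** This complement is not needed for the theorem.

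## 2. The system and the theorem

The *data* are, for $j=1,2$:

- the position and velocity $q_j,\dot q_j\in\mathbb R^3$ of the observer;
- the line of sight $e_j$, a unit vector;
- its time derivative $w_j\perp e_j$.

In [1] the last two vectors are written $\mathbf e^\rho_j$ and $\mathbf e^\perp_j$. The data form a connected real-analytic manifold. A property holds *generically* if it holds outside the zero set of a polynomial in the data that is not identically zero on this manifold. Such a zero set is closed, nowhere dense and of measure zero.

The unknowns are the ranges $\rho_j$ and the range rates $\dot\rho_j$. They may be complex. Dot and cross products are extended bilinearly to $\mathbb C^3$, and $|v|^2$ means $v\cdot v$. Put

$$
r_j=q_j+\rho_je_j,\qquad v_j=\dot q_j+\rho_jw_j+\dot\rho_je_j,\qquad \Delta=r_1-r_2,
$$

$$
c_j=r_j\times v_j,\qquad K_j=\tfrac12|v_j|^2r_j-(v_j\cdot r_j)v_j,\qquad \xi=(K_1-K_2)\times\Delta .
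$$

The linkage equations of [1] are $c_1=c_2$ and $\xi=0$.

Let $D_j=q_j\times e_j=r_j\times e_j$ and $W=D_1\times D_2$. Then

$$
c_j=\dot\rho_jD_j+\rho_j^2\,e_j\times w_j+(\text{terms of degree}\le1\text{ in }\rho_j\text{ alone}).\tag{1}
$$

If $W\ne0$, the equation $(c_1-c_2)\times W=0$ therefore determines $\dot\rho_1,\dot\rho_2$ as polynomials of degree at most 2 in

$$
(x,y)=(\rho_1,\rho_2).
$$

We make this substitution throughout. The equation $c_1=c_2$ then becomes $Q=0$, where $Q=(c_2-c_1)\cdot W$ is the polynomial called $q$ in [1]. The system in question is

$$
Q(x,y)=0,\qquad \xi(x,y)=0.\tag{2}
$$

The two univariate polynomials of [1] are

$$
u_j(y)=\operatorname{Res}_x(p_j,Q),\qquad\text{where } p_j=\xi\cdot e_j\quad(j=1,2).
$$

To state the hypotheses, define

$$
a_1=r_1\cdot D_2,\qquad a_2=r_2\cdot D_1,\qquad b_j=v_j\cdot D_j=(\dot q_j+\rho_jw_j)\cdot D_j .
$$

Thus $a_1,b_1$ are affine functions of $x$ alone, and $a_2,b_2$ are affine functions of $y$ alone. The slopes of $a_j$ and $b_j$ are

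$$
\alpha_1=e_1\cdot D_2,\qquad \alpha_2=e_2\cdot D_1,\qquad \beta_j=w_j\cdot D_j .
$$

Also put $\gamma_1=(e_1\times w_1)\cdot e_2$ and $\gamma_2=(e_2\times w_2)\cdot e_1$. Our hypotheses are:

- **(H1)** $\alpha_1\alpha_2\beta_1\beta_2\neq0$.
- **(H2)** $\alpha_2(\dot q_2\cdot D_2)\ne\beta_2(q_2\cdot D_1)$, so that $a_2$ and $b_2$ have no common root.
- **(H3)** $(\gamma_1\beta_2)^2\ne(\gamma_2\beta_1)^2$.

Condition (H1) implies $W\neq0$, because $W\cdot(e_1\times e_2)=-\alpha_1\alpha_2$. We write $f\doteq g$ if $f$ and $g$ agree up to a nonzero constant factor.

**Theorem.** *Conditions (H1)–(H3) hold generically. Whenever they hold, there is a polynomial $u(y)$ of degree exactly 9 such that*

$$
u_1\doteq a_2\,u,\qquad u_2\doteq b_2\,u,\qquad \gcd(u_1,u_2)\doteq u .
$$

*The roots of $u$ are exactly the $y$-coordinates of the solutions of (2) in $\mathbb C^2$. In particular, (2) is consistent.*

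The roots of $a_2$ and $b_2$ are the numbers called $\rho_2'$ and $\rho_2''$ in [1].

## 3. Proof of the theorem

Each hypothesis says that a polynomial in the data is nonzero, so one example proves genericity. For any real $t$, take

$$
\begin{aligned}
q_1&=(0,0,1),& e_1&=(1,0,0),& w_1&=(0,1,1),& \dot q_1&=(0,1,t),\\
q_2&=(0,0,1),& e_2&=(0,1,0),& w_2&=(1,0,2),& \dot q_2&=(1,0,0).
\end{aligned}\tag{3}
$$

Then $D_1=(0,1,0)$ and $D_2=(-1,0,0)$, and

$$
a_1=-x,\quad b_1=x+1,\quad a_2=y,\quad b_2=-y-1,\quad \gamma_1=-1,\quad\gamma_2=2 .
$$

All three hypotheses hold.

Now fix any data satisfying (H1)–(H3). Let $\mathcal C\subset\mathbb C^2$ be the conic $Q=0$. On $\mathcal C$ we write $c=c_1=c_2$.

### Step 1. Two linear relations

Apply the identity $(r\times v)\cdot W=(r\cdot D_1)(v\cdot D_2)-(r\cdot D_2)(v\cdot D_1)$ to $c_1$ and $c_2$. Since $r_j\cdot D_j=0$, it gives

$$
Q=a_1b_1+a_2b_2 .
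$$

On $\mathcal C$ we have $K_j=v_j\times c-\frac12|v_j|^2r_j$. Also $c\cdot\Delta=0$, because $c$ is orthogonal to both $r_1$ and $r_2$. Hence $(v_j\times c)\times\Delta=(v_j\cdot\Delta)\,c$. Finally, $r_j\times\Delta=-r_1\times r_2$ for both $j$. Therefore, on $\mathcal C$,

$$
\xi=T\,r_1\times r_2+S\,c,\qquad\text{where}\quad T=\tfrac12\bigl(|v_1|^2-|v_2|^2\bigr),\quad S=(v_1-v_2)\cdot\Delta .\tag{4}
$$

By the definitions of $a_j$ and $b_j$,

$$
(r_1\times r_2)\cdot e_1=-a_2,\qquad (r_1\times r_2)\cdot e_2=a_1,\qquad c_j\cdot e_j=-b_j .
$$

So on $\mathcal C$,

$$
p_1=-a_2T-b_1S,\qquad p_2=a_1T-b_2S .\tag{5}
$$

Since $a_1b_1+a_2b_2=0$ there, we obtain

$$
a_1p_1=-a_2p_2,\qquad b_2p_1=b_1p_2\qquad\text{on }\mathcal C .\tag{6}
$$

### Step 2. The common factor

For each $y$, factor $Q=\alpha_1\beta_1(x-x_+)(x-x_-)$. For a polynomial $f(x,y)$, put

$$
N(f)=f(x_+,y)\,f(x_-,y).
$$

This expression is symmetric in $x_\pm$, so it is a polynomial in $y$. It is multiplicative in $f$ and depends only on the values of $f$ on $\mathcal C$. The product formula for the resultant [7, Chapter 3, §1] states that

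$$
\operatorname{Res}_x(f,Q)=(\alpha_1\beta_1)^{\deg_xf}N(f).
$$

Thus $u_j\doteq N(p_j)$.

Clearly $N(a_2)=a_2^2$. If $x'$ is the root of $a_1$, then

$$
N(a_1)\doteq(x'-x_+)(x'-x_-)\doteq Q(x',y)=a_2b_2 .
$$

Apply $N$ to the first relation in (6) and cancel one factor $a_2$. This gives

$$
b_2\,u_1\doteq a_2\,u_2 .
$$

By (H2), $a_2$ and $b_2$ are coprime. Hence $u_1\doteq a_2u$ and $u_2\doteq b_2u$ for some polynomial $u$, and $\gcd(u_1,u_2)\doteq u$.

### Step 3. The degree

Let $(x,y)\in\mathcal C$ with $|y|\to\infty$. The equation $Q=0$ gives $x=O(y)$ and

$$
\alpha_1\beta_1x^2=-\alpha_2\beta_2y^2+O(y).
$$

On $\mathcal C$ we also have $c_1\cdot e_2=-b_2$ and $c_2\cdot e_1=-b_1$. By (1), these equations give

$$
\alpha_2\dot\rho_1+\gamma_1x^2=O(y),\qquad \alpha_1\dot\rho_2+\gamma_2y^2=O(y).
$$

Hence

$$
v_j=s_jy^2e_j+O(y),\qquad\text{with}\quad s_1=\frac{\gamma_1\beta_2}{\alpha_1\beta_1},\quad s_2=-\frac{\gamma_2}{\alpha_1}.
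$$

It follows that $T=\frac12(s_1^2-s_2^2)y^4+O(y^3)$ and $S=O(y^3)$. By (5),

$$
p_1(x_\pm,y)=-\tfrac12\alpha_2(s_1^2-s_2^2)\,y^5+O(y^4).
$$

Condition (H3) says that $s_1^2\neq s_2^2$. So $u_1\doteq N(p_1)$ has degree exactly 10, and $u$ has degree exactly 9.

### Step 4. Roots and solutions

If $(x,y)$ solves (2), then $u_1(y)=u_2(y)=0$, so $u(y)=0$.

Conversely, let $u(y)=0$, so that $u_1(y)=u_2(y)=0$. By (H2), at least one of the following cases occurs.

- If $a_2(y)\ne0$, use $u_1(y)=0$ to choose $(x,y)\in\mathcal C$ with $p_1=0$. The first relation in (6) gives $p_2=0$.
- If $b_2(y)\ne0$, use $u_2(y)=0$ to choose $(x,y)\in\mathcal C$ with $p_2=0$. The second relation in (6) gives $p_1=0$.

At the chosen point, $\xi$ is orthogonal to $e_1$ and $e_2$, and by (4) also to $r_1$. These three vectors form a basis, because $(r_1\times e_1)\cdot e_2=\alpha_2\neq0$. Hence $\xi=0$. ∎

### Remarks

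1. Given (H1) and (H2), condition (H3) is necessary for degree 9. If it fails, Step 3 gives $\deg u_1\le8$.

2. Formula (5) explains why the overdetermined system has solutions. Up to sign and modulo $Q$, its three equations $Q=p_1=p_2=0$ are the $2\times2$ minors of
$$
\begin{pmatrix}a_2&-a_1&-S\\ b_1&b_2&T\end{pmatrix}.
$$
For a $2\times3$ matrix, having rank at most one is a condition of codimension two.

3. Exchanging the indices 1 and 2 leaves $Q$ and $\xi$ unchanged. So the corresponding theorem holds when $\rho_2$ is eliminated instead of $\rho_1$.

## 4. Complement: the nine solutions are distinct

The following statement was obtained in [2] with computer algebra. Formula (5) allows a proof by hand.

**Proposition.** *Generically, $u$ has nine distinct roots and (2) has exactly nine solutions in $\mathbb C^2$.*

*Proof.* Suppose two different solutions have the same $y$-coordinate $y_0$. Then $x_+\neq x_-$ at $y_0$, so $x_\pm$ are holomorphic near $y_0$. Both factors of $N(p_j)$ vanish at $y_0$, for $j=1,2$. Hence $(y-y_0)^2$ divides $u_1$ and $u_2$, and therefore divides $u$. So it suffices to show that $u$ generically has simple roots.

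Normalize $u=N(p_1)/a_2$. Its discriminant is a rational function of the data, defined wherever (H1)–(H3) hold. We need only one choice of data at which it is nonzero, and we find one in the family (3).

For this family,

$$
c_1=\bigl(-x-1,\ \dot\rho_1-x^2-tx,\ x^2+x\bigr),\qquad c_2=\bigl(2y^2-\dot\rho_2,\ y+1,\ -y^2-y\bigr).
$$

Thus $Q=-(x^2+x+y^2+y)$, $\Delta=(x,-y,0)$, and

$$
v_1=(x^2+tx+y+1,\ x+1,\ x+t),\qquad v_2=(y+1,\ 2y^2+x+1,\ 2y).
$$

By (5), $y\,u=N(f)$ with $f=yT+(x+1)S$. We regard $u$ as a polynomial in $y$ and $t$ and compute two of its leading parts.

*The part of highest total degree.* In the variables $x,y,t$, the top homogeneous part of $f$ is $\frac12y\,\bigl(x^2(x+t)^2-4y^4\bigr)$. Since $x_\pm=\pm iy+O(1)$ as $y\to\infty$, the top homogeneous part of $N(f)$ is the product of the values of this form at $x=\pm iy$. Hence the top homogeneous part of $u$ is

$$
\tfrac14\,y^5(t^2+y^2)(t^2+9y^2).\tag{7}
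$$

*The leading coefficient in $t$.* The polynomial $f$ is quadratic in $t$, with leading coefficient $\frac12y(x^2+1)$. Moreover $N(x\mp i)=-Q(\pm i,y)$. Hence $u$ has degree 4 in $t$, with leading coefficient

$$
\tfrac14\,y\,(y^2+y-1+i)(y^2+y-1-i).\tag{8}
$$

This polynomial has five distinct roots.

Suppose $u=G^2H$ in $\mathbb C[y,t]$. The only repeated factor of (7) is $y$, so the top homogeneous part of $G$ does not involve $t$. The top homogeneous part of $H$ therefore has degree 4 in $t$. Since $\deg_tu=4$, it follows that $G$ does not involve $t$ at all. Then $G^2$ divides (8), so $G$ is constant.

Thus $u$ is square-free in $\mathbb C[y,t]$, and by Gauss's lemma also in $\mathbb C(t)[y]$. Its discriminant with respect to $y$ is therefore a nonzero polynomial in $t$. Any real $t$ that is not a root of this polynomial gives the required data. ∎
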